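\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\swapnumbers

\theoremstyle{plain}
    \newtheorem{theorem}{Theorem}[section]
    \newtheorem{lemma}[theorem]{Lemma}
    \newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
    \newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
    \newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

    \newcommand{\R}{\mathbb{R}}
    \newcommand{\Z}{\mathbb{Z}}
    \newcommand{\Q}{\mathbb{Q}}

    \DeclareMathOperator{\Kernel}{Kernel}
    \DeclareMathOperator{\Image}{Image}

\begin{document}

\title{A formula for spaces with vanishing $\ell^2$-homology
(after Higson, Roe and Schick)}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Which groups $G$ occur as the fundamental group of a finite
$CW$-complex that has no $\ell^2$-homology at all?  The homology meant
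here is unreduced: one divides by the boundaries, not by their
closure.  Since any connected complex can be made aspherical by adding
cells of dimension three and higher, a necessary condition is that
\begin{equation}
\label{hypothesis}
   H_0(G,\ell^2(G))=H_1(G,\ell^2(G))=H_2(G,\ell^2(G))=0.
\end{equation}
The first examples, with $G$ a product of three free groups, were
found by Farber and Weinberger~\cite{FW}.  They adapted Kervaire's
construction of homology spheres~\cite{Kervaire}, and so gave a
negative answer to the zero-in-the-spectrum question of~\cite{Lott}.
Higson, Roe and Schick~\cite{HRS} went on to show that the necessary
condition is always sufficient:

\begin{theorem}
\label{complexes}
Every finitely presented group $G$ satisfying \eqref{hypothesis} is
the fundamental group of a finite connected $CW$-complex $X$ of
dimension $3$ with $H_k(X,\ell^2(G))=0$ for every $k\ge 0$.
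\end{theorem}

From this they deduced the cases $n\ge 6$ of the following statement:

\begin{theorem}
\label{manifolds}
Let $n\ge 5$.  Every finitely presented group $G$ satisfying
\eqref{hypothesis} is the fundamental group of a closed, connected,
smooth $n$-manifold $M$ with $H_k(M,\ell^2(G))=0$ for every $k\ge 0$.
\end{theorem}

The proof in \cite{HRS} uses Hilbert module theory to replace the
coefficients $\ell^2(G)$ by the reduced $C^*$-algebra of $G$.  Over
that algebra the second homology of a presentation complex is stably
free.  After stabilizing, one picks a basis, perturbs it so that it is
defined over $\Q[G]$, clears denominators, and kills the resulting
classes with $3$-cells.  Ye's generalizations \cite{Ye1,Ye2} recover
the result of \cite{HRS} by way of the same perturbation argument.

In this note we replace all of these steps by a formula.  Let $b_1$
and $b_2$ be the boundary matrices of a presentation complex.  By
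Baire's theorem there is a finite matrix $a$ over $\Z[G]$, with
$b_2a=0$, whose image on $\ell^2$-chains is the whole space of
$2$-cycles.  We wedge on one $2$-sphere per generator and attach
$3$-cells along the columns of
\begin{equation}
\label{formula}
   d=\begin{pmatrix} aa^* & 0\\ b_2 & b_1^* \end{pmatrix}.
\end{equation}
The entries of $d$ already lie in $\Z[G]$, so there is nothing to
approximate, and an orthogonal decomposition shows that no homology
survives.  Operator algebras play no part.  The only analysis required
is Baire's theorem and the Open Mapping Theorem.

The plan of wedging on $2$-spheres and then attaching $3$-cells comes
from \cite{FW} and \cite{HRS}.  The matrix \eqref{formula} is a
variant of the operator $b+b^*$ between even and odd chains, familiar
from Hodge theory and the theory of torsion.  In particular, Friedl
and L\"uck \cite[Section~1]{FL} use adjoints over $\Z[G]$ in place of
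a chain contraction to define the torsion of a given $L^2$-acyclic
complex.  Our contribution is to use such a matrix as an attaching
map.

\begin{remark}
To pass from complexes to manifolds we attach handles as in
\cite{Kervaire} and \cite{Ye2}, and apply the duality argument of
\cite{FW}.  This combination of known steps also covers the dimension
$n=5$, which was left aside in \cite{HRS}.  Theorem~\ref{manifolds}
is false for $n=4$; see Remark~\ref{four}.
\end{remark}

\section{Homological Preliminaries}

Throughout, $V$ is a real or complex Hilbert space on which $G$ acts
from the left by linear isometries.  The case of interest is
$V=\ell^2(G)$.  If $Z$ is a connected $CW$-complex with fundamental
group $G$, the cellular chains $C_k(\widetilde Z)$ of its universal
cover are free right $\Z[G]$-modules, and $H_*(Z,V)$ is the homology
of the algebraic tensor product $C_*(\widetilde Z)\otimes_{\Z[G]}V$.
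Using a free resolution of $\Z$ in place of $C_*(\widetilde Z)$ gives
$H_*(G,V)$.

For finite $Z$, choose an oriented lift of each cell.  Chains then
become column vectors, and boundary maps become matrices over $\Z[G]$.
After tensoring with $V$, a $q\times p$ matrix $t$ over $\Z[G]$ acts
as a bounded operator $V^p\to V^q$, which we also call $t$.  The
symbols $\Kernel(t)$ and $\Image(t)$ will always refer to this
operator.  Since $G$ acts by isometries, \emph{the adjoint operator
$t^*$ is again given by a matrix over $\Z[G]$}: transpose $t$ and
replace each group element by its inverse.

\begin{notation}
\label{setup}
Fix a presentation of $G$ with $s$ generators and $r$ relators, and
let $Z$ be its $2$-complex.  Put $C_k=C_k(\widetilde Z)$, with
boundary maps $b_k\colon C_k\to C_{k-1}$, and put
$E_k=C_k\otimes_{\Z[G]}V$.  Thus $E_0=V$, $E_1=V^s$ and $E_2=V^r$.
The module $C_2$ is countable, so its cycles can be listed as
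$z_1,z_2,\dots$, with repetitions allowed.  Let $a_m$ be the
$r\times m$ matrix with columns $z_1,\dots,z_m$.  Then $b_2a_m=0$
over $\Z[G]$.
\end{notation}

\begin{lemma}
\label{unwind}
If $H_k(G,V)=0$ for $k=0,1,2$, then
\begin{gather*}
   \Image(b_1)=E_0,\qquad \Image(b_2)=\Kernel(b_1),\\
   \bigcup_{m\ge 1}\Image(a_m)=\Kernel(b_2).
\end{gather*}
\end{lemma}

\begin{proof}
Consider the sequence
$$
   0\longleftarrow \Z\longleftarrow C_0\xleftarrow{\ b_1\ } C_1
   \xleftarrow{\ b_2\ } C_2\longleftarrow \bigoplus_{i\ge 1}\Z[G],
$$
whose last map sends the $i$th basis vector to $z_i$.  It is exact
because $\widetilde Z$ is simply connected, so it begins a free
resolution of $\Z$.  Tensoring with $V$ turns its last term into the
algebraic direct sum $\bigoplus_i V=\bigcup_m V^m$.  The three
equations therefore just say that $H_0(G,V)$, $H_1(G,V)$ and
$H_2(G,V)$ vanish.
\end{proof}

\section{Analytic Preliminaries}

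The computation behind our construction is the following one:

\begin{proposition}
\label{fold}
Let
$$
   0\longleftarrow E_0\xleftarrow{\ b_1\ } E_1
   \xleftarrow{\ b_2\ } E_2\xleftarrow{\ a\ } E_3
$$
be an exact sequence of Hilbert spaces and bounded operators, where
$a$ need not be injective.  Then the operator
$$
   d\colon E_2\oplus E_0\to E_2\oplus E_1,\qquad
   d(x,y)=(aa^*x,\; b_2x+b_1^*y),
$$
is injective, and its image is $\Kernel(b_2)\oplus E_1$.
\end{proposition}

It depends on a standard fact:

\begin{lemma}
\label{closedrange}
Let $T$ be a bounded operator between Hilbert spaces, with closed
image.  Then $T$ maps $\Kernel(T)^\perp$ bijectively onto $\Image(T)$.
Its adjoint maps $\Image(T)$ bijectively onto $\Kernel(T)^\perp$ and
vanishes on $\Image(T)^\perp$.
\end{lemma}

\begin{proof}
We have an orthogonal sum $T=T_0\oplus 0$, where the bounded bijection
$T_0\colon \Kernel(T)^\perp\to\Image(T)$ is invertible by the Open
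Mapping Theorem.  Hence $T^*=T_0^*\oplus 0$, with $T_0^*$ invertible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fold}]
Write $K_i=\Kernel(b_i)$.  The images of $a$, $b_2$ and $b_1$ are the
closed subspaces $K_2$, $K_1$ and $E_0$, so Lemma~\ref{closedrange}
provides three bijections
$$
   aa^*\colon K_2\to K_2,\qquad
   b_2\colon K_2^\perp\to K_1,\qquad
   b_1^*\colon E_0\to K_1^\perp .
$$
Since $aa^*$ vanishes on $K_2^\perp$ and $b_2$ vanishes on $K_2$, the
operator $d$ is the direct sum of these three maps.  It therefore
carries $K_2\oplus K_2^\perp\oplus E_0=E_2\oplus E_0$ bijectively onto
$K_2\oplus K_1\oplus K_1^\perp=K_2\oplus E_1$.
\end{proof}

The $\Z[G]$-module of cycles in $C_2$ need not be finitely generated.
A second standard fact gets around this:

\begin{lemma}
\label{baire}
If a Hilbert space $K$ is the union of the images of countably many
bounded operators $T_m\colon F_m\to K$, defined on Hilbert spaces
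$F_m$, then some $T_m$ is surjective.
\end{lemma}

\begin{proof}
By Baire's theorem one of the images is of the second category in $K$.
The Open Mapping Theorem, in the form given in
\cite[Theorem~2.11]{Rudin}, says that a bounded operator between
Banach spaces whose image is of the second category is surjective.
\end{proof}

\section{Proof of the Main Theorems}

Theorem~\ref{complexes} is the case $V=\ell^2(G)$ of a more precise
statement:

\begin{theorem}
\label{precise}
Suppose that $G$ has a presentation with $s$ generators and $r$
relators, and that $H_k(G,V)=0$ for $k=0,1,2$.  Then $G$ is the
fundamental group of a connected $3$-complex $X$, with $1$, $s$, $r+s$
and $r+1$ cells in dimensions $0$, $1$, $2$ and $3$, such that
$H_k(X,V)=0$ for every $k\ge 0$.
\end{theorem}

\begin{proof}
We use Notation~\ref{setup}.  By Lemma~\ref{unwind} the Hilbert space
$\Kernel(b_2)$ is the union of the images of the operators $a_m$.  By
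Lemma~\ref{baire} it is the image of one of them, which we call $a$.
By Lemma~\ref{unwind} again, $b_1$, $b_2$ and $a$ now form an exact
sequence as in Proposition~\ref{fold}.

Let $Y$ be the wedge of $Z$ with $s$ copies of $S^2$.  Then
$C_2(\widetilde Y)=C_2\oplus C_1$, with boundary map $(b_2\ \ 0)$.
Formula \eqref{formula} defines a matrix over $\Z[G]$,
$$
   d\colon C_2\oplus C_0\to C_2\oplus C_1=C_2(\widetilde Y),
$$
and its $r+1$ columns are cycles because $b_2a=0$.  The Hurewicz
isomorphism $\pi_2(Y)\cong H_2(\widetilde Y)$ represents each column
by a map $S^2\to Y$.  Form $X$ by attaching a $3$-cell to $Y$ along
each of these maps.  Then $\pi_1(X)=G$, and
$C_*(\widetilde X)\otimes_{\Z[G]}V$ is the complex
$$
   0\longleftarrow E_0\xleftarrow{\ b_1\ } E_1
   \xleftarrow{\ (b_2\ \ 0)\ } E_2\oplus E_1
   \xleftarrow{\ d\ } E_2\oplus E_0\longleftarrow 0 .
$$
This is exact in degrees $0$ and $1$ by Lemma~\ref{unwind}, and in
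degrees $2$ and $3$ by Proposition~\ref{fold}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{manifolds}]
Take $V=\ell^2(G)$, and let $Y\subseteq X$ be the complexes just
constructed.  We shall thicken $X$ to an $(n+1)$-manifold and take the
boundary.

The complex $Y$ is homotopy equivalent to a finite simplicial
$2$-complex $Y'$ \cite[Theorem~2C.5]{Hatcher}, which embeds in
$\R^5\subseteq\R^{n+1}$.  Let $N$ be a smooth regular neighborhood of
$Y'$ in $\R^{n+1}$ \cite{Hirsch}.  Thus $N$ is a compact manifold
which deformation retracts onto $Y'$, and $N\setminus Y'$ deformation
retracts onto $\partial N$.  As $Y'$ has codimension at least $4$,
general position shows that $\partial N$ is connected and that
$\partial N\to N$ is an isomorphism on $\pi_1$ and $\pi_2$.  The
attaching maps of the $3$-cells of $X$ may therefore be represented by
maps $S^2\to\partial N$, and since $n\ge 5$ these may be taken to be
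disjoint smooth embeddings.  Their normal bundles in $\partial N$ are
stably trivial, because the tangent bundles of $S^2$ and $\partial N$
are.  Having rank $n-2>\dim S^2$, they are trivial.  So we can attach
handles $D^3\times D^{n-2}$ to $N$ along these spheres.  The result is
a compact, orientable, smooth manifold $W$ homotopy equivalent to $X$.

Put $M=\partial W$.  It is obtained from $\partial N$ by deleting
copies of $S^2\times\operatorname{int}D^{n-2}$ and gluing in copies of
$D^3\times S^{n-3}$.  Since $n\ge 5$, neither step affects
connectedness or the fundamental group, by general position and van
Kampen's theorem respectively.  Hence $M$ is connected and
$\pi_1(M)\to\pi_1(W)=G$ is an isomorphism.

We know that $H_*(W,V)=H_*(X,V)=0$.  The cohomology vanishes as well.
Indeed, if $\partial_k$ denotes the boundary operator of
$C_*(\widetilde X)\otimes_{\Z[G]}V$, then the cellular coboundary
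operators with coefficients in $V$ are the adjoints $\partial_k^*$,
and exactness together with Lemma~\ref{closedrange} gives
$$
   \Kernel(\partial_{k+1}^*)=\Image(\partial_{k+1})^\perp
   =\Kernel(\partial_k)^\perp=\Image(\partial_k^*).
$$
Poincar\'e--Lefschetz duality for the compact oriented manifold $W$
holds with arbitrary local coefficients \cite[Theorem~2.1]{Wall}, so
$$
   H_k(W,M;V)\cong H^{n+1-k}(W,V)=0
$$
for every $k$.  The long exact sequence of the pair $(W,M)$ now shows
that $H_k(M,V)=0$ for every $k$.
\end{proof}

\begin{remark}
\label{four}
An estimate of the kind introduced by Hausmann and
Weinberger~\cite{HW} rules out $n=4$.  Let $G$ be the product of three
free groups of rank two, which satisfies \eqref{hypothesis}
\cite[Section~2.C]{FW}, and let $M$ be a closed connected $4$-manifold
with fundamental group $G$.  The first and third mod~$2$ Betti numbers
of $M$ equal $6$.  The second is at least $12$, since $H_2(M,\Z/2)$
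maps onto $H_2(G,\Z/2)$.  Thus $\chi(M)\ge 2$.  But $\chi(M)$ is also
the alternating sum of the $\ell^2$-Betti numbers
\cite[Theorem~1.35]{Lueck}, so the $\ell^2$-homology of $M$ cannot
vanish.
\end{remark}

\end{document}
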